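\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pt}[1][]{\paragraph{$\bullet$ #1}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Theorem #1.} {\it #2}\par\medskip}
\begin{document}
\title{\Large\bf Miura Transformations for Non-Linear Equations with Several Painlev\'e Branches in Any Number of Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cerver\'o and Est\'evez found a Miura transformation that separates the two Painlev\'e branches of the Generalized Long Dispersive Wave equation (GLDW). They conjectured that the branches of any equation can be separated in this way. We prove this for the principal branches of two general classes. The first consists of polynomial dispersive systems, of any order and with any number of fields and variables, whose dispersion roots are simple and whose residues satisfy a sign condition. Two branches with opposite residues always satisfy it. The transformation is explicit, and no Lax pair or truncation is assumed. The second class consists of polynomial scalar evolution equations with simple poles, with no condition on the residues. For the GLDW equation we determine {\bf all} polynomial substitutions that remove a branch. Each of them factors through the known Miura transformation or its mirror image.
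\end{abstract}
\vspace*{0.3in}

{\bf PACS Numbers 02.30.Ik and 02.30.Jr}
\newpage

\section{Introduction}

The GLDW equation of Boiti, Leon and Pempinelli \cite{BLP}, with its first member integrated once in $y$, is the system
\be\label{gldw}
0=u_t+(\eta_x+u^2)_x,\qquad 0=\eta_{ty}+(u_{xy}+2u\eta_y)_x .
\ee
Its Painlev\'e expansion \cite{WTC} has two branches, on which $(u,\eta)$ has simple poles with residues $(\pm1,1)$.

\pt Cerver\'o and Est\'evez \cite{CE} wrote $u=m-\hat m$ and $\eta=m+\hat m$, so that each new field is singular on one branch only. This gave the Miura transformation
\be\label{miura}
2m_x=u_x-u^2-\p_x^{-1}u_t,\qquad 2\hat m_x=-u_x-u^2-\p_x^{-1}u_t .
\ee
Through $u=-r_x/r$ they identified the equation for $m$, the Modified GLDW equation (MGLDW), with the system of Fokas \cite{Fokas}:
\be\label{fokas}
0=q_t+q_{xx}+2qm_x,\qquad 0=r_t-r_{xx}-2rm_x,\qquad 0=m_y+qr .
\ee
They closed with the conjecture that every equation with two or more branches has a Miura transformation to an equation with one branch.

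\pt The same phenomenon has been found in other equations \cite{ECG}, \cite{EC} by means of two singular manifolds \cite{EGMM}, \cite{MC}. Miura maps in $2+1$ dimensions also arise from gauge transformations of Lax operators \cite{Kon}, \cite{Sz}. The Laplace, Darboux and point transformations of (\ref{gldw}) are described in \cite{Yurov}, \cite{MP}. These works start from a given equation or a given Lax operator.

\pt General theorems are available on the structure and convergence of the expansions \cite{KS}, and on changes of variables that regularize one branch near its pole \cite{HY}. The latter changes are not polynomial, and they have singularities elsewhere. We know of no general theorem that produces a polynomial substitution separating the branches.

\medskip
Our purpose is to supply such theorems. We count only {\bf principal branches}, those that contain the full number of arbitrary functions. A Laurent series without negative powers is called regular. We say that a differential polynomial $v$ {\bf isolates} a principal branch if it has a pole on that branch and is regular on all the other principal branches. The equation satisfied by $v$ then inherits just one singular expansion from them. This is what $m_{xx}$ does in (\ref{miura}), and it is the sense in which we read the conjecture.

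Section 2 shows that, in a wide class of systems, the Painlev\'e test alone forces the existence of a field like $\eta$, with a positive residue on every principal branch (Theorem 1). The superposition and the Miura transformation follow from this (Theorem 2). Section 3 proves that (\ref{miura}) accounts for every polynomial substitution that removes a branch of the GLDW equation (Theorem 3). Section 4 treats scalar equations with arbitrary residues (Theorem 4), and Section 5 gives examples.

\section{The Miura Transformation for Systems with Several Branches}

Let $u=(u^1,\dots,u^n)$ depend on $x$ and on transverse variables $t_1,\dots,t_d$, one of which may be the time. We assign the weight $1$ to $\p_x$, integer weights $\gamma_\nu\ge2$ to $\p_\nu=\p/\p t_\nu$, and integer weights $1\le w_1\le\dots\le w_n$ to the fields. Put $W=\diag(w_a)$. We consider systems
\be\label{sys}
u^a_x=F^a,\qquad a=1,\dots,n .
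\ee
Here $F^a$ is a polynomial with constant complex coefficients in the fields and their transverse derivatives, and its monomials have weight at most $w_a+1$. Equations of higher order are included by taking $x$-derivatives as fields. We make $F^a$ homogeneous by inserting powers of a constant $\varepsilon$ of weight one, which is set equal to $1$ at the end.

In the Fr\'echet derivative of $F$, replace the operators $\p_\nu$ that act on the variation by numbers $p_\nu$. This gives a matrix
\be
A(u;p)=\Lambda(p)+A_1+A_2+\cdots,
\ee
where $A_k$ has weight $k$ in the fields and $\varepsilon$. We assume that the {\bf dispersion is simple}: for some $p$, the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\Lambda(p)$ are distinct and non-zero. We fix such a $p$ and a matrix $V$ whose columns are the corresponding eigenvectors.

\pt[The Painlev\'e Branches]
With $\xi=x-s(t_1,\dots,t_d)$, a branch is a formal solution
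\be\label{exp}
u^a=\sum_{j\ge0}u^a_j\,\xi^{\,j-w_a},
\ee
where $u_0\neq0$ is constant and the $u_j$ do not depend on $x$. The recursion expresses $(j-\cK)u_j$ through earlier coefficients and derivatives of $s$. The Kovalevskaya matrix is $\cK=W+A(u_0;0)|_{\varepsilon=0}$, and its eigenvalues are the resonances.

The branch is principal if the following two conditions hold. First, $\cK$ is diagonalizable with integer eigenvalues
$$\kappa_1=-1,\qquad 1\le\kappa_2\le\dots\le\kappa_n .$$
Second, the recursion is solvable for arbitrary $h_1=s$ and arbitrary functions $h_2,\dots,h_n$, where $h_l$ multiplies the $l$-th eigenvector in $u_{\kappa_l}$.

We give $h_l$ the {\it level} $\kappa_l$ and $\varepsilon$ the level $1$, and we let $\p_\nu$ raise the level by $\gamma_\nu$. Then $u_j$ is a homogeneous polynomial of level $j$, in which $s$ appears only through its derivatives. A superscript $(k)$ will denote the part of level $k$.

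\pt[The Dispersion Relation]
The eigenvalue of $A$ near $\lambda_\alpha$ can be expanded by weight as $\mu_\alpha=\lambda_\alpha+\sigma_\alpha+\tau_\alpha+\cdots$. With matrix elements taken in the eigenbasis of $\Lambda$,
\be\label{st}
\sigma_\alpha=(A_1)_{\alpha\alpha},\qquad
\tau_\alpha=(A_2)_{\alpha\alpha}+\sum_{\beta\ne\alpha}
\frac{(A_1)_{\alpha\beta}(A_1)_{\beta\alpha}}{\lambda_\alpha-\lambda_\beta}.
\ee
These polynomials of weights one and two are close relatives of the first canonical densities \cite{CLL}. On a branch they have the form
\be\label{polar}
\sigma_\alpha=\frac{e_\alpha}{\xi}+\text{regular},\qquad
\tau_\alpha=\frac{b_\alpha}{\xi^2}+\frac{\Res\tau_\alpha}{\xi}+\text{regular},
\ee
with constants $e_\alpha$ and $b_\alpha$. We shall also need the operators
\be
\cD_\alpha=\sum_{\gamma_\nu=2}\frac{\p\lambda_\alpha}{\p p_\nu}\,\p_\nu .
\ee

\pt[The Linearized Equation]
As in the perturbative test of \cite{CFP}, we linearize around a principal branch. The variation $\delta h_l=e^{p\cdot t}$ gives a solution $\delta u=e^{p\cdot t}\Phi_l$, where $\Phi_l$ is a Laurent series whose coefficients are polynomial in $p$. Let $\Phi$ be the matrix with columns $\Phi_l$, and put $\cA=A^{(0)}$. Both $\cA$ and $A^{(1)}$ are polynomials in $1/\xi$, and $\cA(\infty)=\Lambda$.

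At fixed $x$, the operator $\p_\nu$ differentiates the coefficients of a series and adds the term $-s_\nu\p_\xi$, where $s_\nu=\p_\nu s$. The first operation raises the level by at least two, and the second by $\gamma_\nu-1$. Levels zero and one of the linearized equation are therefore
\begin{gather}
\Phi^{(0)}_\xi=\cA\,\Phi^{(0)},\label{l0}\\
\Phi^{(1)}_\xi=\cA\,\Phi^{(1)}+B\,\Phi^{(0)},\qquad
B=A^{(1)}-\sum_{\gamma_\nu=2}s_\nu\frac{\p\cA}{\p p_\nu}\cA .\label{l1}
\end{gather}
At level zero, homogeneity attaches a factor $\xi^{\gamma_\nu}$ to every $p_\nu$. Hence, as $\xi\to0$,
\be\label{zero}
\xi^{W+1}\cA\,\xi^{-W}=\cK-W+O(\xi^2),\qquad
\xi^W\Phi^{(0)}=\big(Z_0+O(\xi^2)\big)\diag(\xi^{\kappa_l}).
\ee
Here $Z_0$ is the invertible matrix of eigenvectors of $\cK$, whose first column is $Wu_0$. Thus $\xi=0$ is a regular singular point of (\ref{l0}), and the series $\Phi^{(0)}$ converges. It is a fundamental matrix, meromorphic in the whole plane.

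We now use Halphen's theorem in the form proved by Gesztesy, Unterkofler and Weikard \cite[Theorem 2.4]{GUW}. {\it Let $\cA$ be rational and bounded at infinity, and let $Y_\xi=\cA Y$ have a meromorphic fundamental matrix. Then it has a fundamental matrix equal to a rational matrix times $\diag(e^{\lambda_\alpha\xi})$, where the $\lambda_\alpha$ are the eigenvalues of $\cA(\infty)$.}

In our case the rational matrix and its inverse have no finite pole other than $0$. The leading coefficient at infinity of its $\alpha$-th column is an eigenvector of $\Lambda$ for $\lambda_\alpha$. After normalizing the columns we obtain
\be\label{halphen}
Y=\Omega(\xi)\,\xi^E\diag(e^{\lambda_\alpha\xi}),\qquad \Omega(\infty)=V,
\ee
where $\Omega$ and $\Omega^{-1}$ are polynomials in $1/\xi$ and $E$ is a diagonal matrix of integers. Substitution in (\ref{l0}) gives
$$\Omega^{-1}\cA\,\Omega=\diag(\lambda_\alpha)+E/\xi+O(\xi^{-2}),\qquad \xi\to\infty .$$
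This has two consequences. First, $E=\diag(e_\alpha)$. The $e_\alpha$ are thus integers for all nearby values of $p$, and so they are locally independent of $p$. Second, let $P_\alpha$ be the $\alpha$-th coordinate projector conjugated by $Y$, or equivalently by $\Omega$. Then $P_\alpha$ differs by $O(\xi^{-2})$ from the spectral projector $\Pi_\alpha$ of the matrix $\cA(\xi)$.

\pt[The Residues]
By (\ref{l1}), the matrix $(\Phi^{(0)})^{-1}B\,\Phi^{(0)}$ is the derivative of the Laurent series $(\Phi^{(0)})^{-1}\Phi^{(1)}$, so it has no residue. Since $Y$ is $\Phi^{(0)}$ times a constant matrix, $\Res\tr(P_\alpha B)=0$.

This trace is a polynomial in $1/\xi$. We may therefore read off its residue at infinity, with $\Pi_\alpha$ in place of $P_\alpha$. Now $\tr(\Pi_\alpha A^{(1)})$ is the first variation of the eigenvalue $\mu_\alpha$ at $\cA$ in the direction $A^{(1)}$, and its coefficient of $1/\xi$ is $\Res\tau_\alpha$. Likewise
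$$\tr\Big(\Pi_\alpha\frac{\p\cA}{\p p_\nu}\cA\Big)=\mu_\alpha(\cA)\frac{\p\mu_\alpha(\cA)}{\p p_\nu},$$
whose coefficient of $1/\xi$ is $\p(\lambda_\alpha e_\alpha)/\p p_\nu=e_\alpha\,\p\lambda_\alpha/\p p_\nu$. We conclude that
\be\label{res}
\Res\tau_\alpha=e_\alpha\,\cD_\alpha s .
\ee
Since $\cD_\alpha(1/\xi)=(\cD_\alpha s)/\xi^2$, equations (\ref{polar}) and (\ref{res}) give
\be\label{triple}
\p_x\tau_\alpha+\cD_\alpha\sigma_\alpha=-\frac{2b_\alpha}{\xi^3}+\text{regular}.
\ee
All the arbitrary functions have disappeared from the polar part. It remains to find a combination whose coefficient has the same sign on every branch.

\pt[An Inequality for the Resonances]
By (\ref{zero}), every $k\times k$ minor of $\xi^WY$ is $O(\xi^{\kappa_1+\dots+\kappa_k})$ at the origin. By (\ref{halphen}), the minor with rows $I$ and columns $J$ is an exponential times a Laurent polynomial $V_{IJ}\,\xi^{w_I+e_J}+(\text{lower powers})$. Here $V_{IJ}$ is the corresponding minor of $V$, while $w_I=\sum_{a\in I}w_a$ and $e_J=\sum_{\alpha\in J}e_\alpha$. Hence
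\be\label{minor}
V_{IJ}\ne0\quad\Longrightarrow\quad w_I+e_J\ge\kappa_1+\dots+\kappa_k .
\ee
For $k=1$ the bound improves to $0$. Indeed, if $V_{a\alpha}\neq0$ and $w_a+e_\alpha=-1$, that entry of $\xi^WY$ equals $V_{a\alpha}\xi^{-1}e^{\lambda_\alpha\xi}$. It then has a non-zero term in $\xi^0$, whereas by (\ref{zero}) no entry has such a term.

Apply the Gram--Schmidt process to the rows of $V$, in their order, and let $Q$ be the resulting unitary matrix. Each minor $Q_{IJ}$ is a combination of minors $V_{I'J}$ with $w_{I'}\le w_I$. So (\ref{minor}) and its improvement also hold for $Q$. Define
\be
H=Q^*WQ+E,\qquad \ell_\alpha=\sum_a w_a|Q_{a\alpha}|^2 .
\ee
The matrix $H$ is Hermitian, and the numbers $\ell_\alpha$ do not depend on the branch.

Let $Q^*WQ$ and $E$ act as derivations on the $k$-th exterior power, and call these operators $W_k$ and $E_k$. They have orthonormal eigenbases with eigenvalues $w_I$ and $e_J$, and the scalar products between the two bases are the $Q_{IJ}$. Put $X=\kappa_1+\dots+\kappa_k-W_k$. By (\ref{minor}), for every real $z$ the spectral subspace $\{E_k\le z\}$ lies in the spectral subspace $\{X\le z\}$. This is the spectral order of \cite{Olson}, and integrating the projectors over $z$ gives $X\le E_k$.

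The eigenvalues $\vartheta_1\le\dots\le\vartheta_n$ of $H$ therefore satisfy
$$\sum_{l\le k}(\vartheta_l-\kappa_l)\ge0,\qquad \vartheta_1\ge0>\kappa_1 .$$
For $k=n$ the sum is zero, because $\tr E=\Res\tr\cA=\tr(\cK-W)$. Summation by parts now yields
\be\label{C}
C:=\tr\cK^2-\tr H^2=\sum_l(\kappa_l-\vartheta_l)^2
+2\sum_{k<n}(\vartheta_{k+1}-\vartheta_k)\sum_{l\le k}(\vartheta_l-\kappa_l)>0 .
\ee

To relate $C$ to (\ref{triple}), take the coefficient of $\xi^{-2}$ in $\sum_\alpha\mu_\alpha(\cA)^2=\tr\cA^2$. With the help of (\ref{zero}) we find
$$2\sum_\alpha\lambda_\alpha b_\alpha+\tr E^2=\tr(\cK-W)^2=\tr\cK^2-\tr W^2-2\Res\tr(WA_1).$$
Moreover $\tr H^2=\tr W^2+\tr E^2+2\sum_\alpha\ell_\alpha e_\alpha$. Hence
$$C=2\sum_\alpha\lambda_\alpha b_\alpha+2\Res\Big(\tr(WA_1)-\sum_\alpha\ell_\alpha\sigma_\alpha\Big).$$
The last bracket has weight one, so it has at most a simple pole. Together with (\ref{triple}) and (\ref{C}), this proves:

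\result{1}{Let the system (\ref{sys}) have simple dispersion. Then on each principal branch the differential polynomial
\be\label{zeta}
\zeta=2\,\p_x^2\Big(\tr(WA_1)-\sum_\alpha\ell_\alpha\sigma_\alpha\Big)
-2\sum_\alpha\lambda_\alpha\big(\p_x\tau_\alpha+\cD_\alpha\sigma_\alpha\big)
\ee
equals $2C/\xi^3$ plus a regular series, where $C>0$ is the constant (\ref{C}) of that branch. Thus a potential $\tilde\eta$ defined by $\tilde\eta_{xx}=\zeta$ has a simple pole with positive residue on every principal branch.}

\pt[Superposition of Solutions]
Suppose that there are two principal branches, and that a field $u$ of weight one has opposite non-zero residues on them, normalized to $\pm1$. Let $C_\pm$ be the two constants and put
\be\label{super}
m=\frac{\tilde\eta+C_-u}{C_++C_-},\qquad
\hat m=\frac{\tilde\eta-C_+u}{C_++C_-}.
\ee
Theorem 1 guarantees that the denominator is not zero. Then
\be
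u=m-\hat m,\qquad \tilde\eta=C_+m+C_-\hat m .
\ee
On the first branch $m=1/\xi+\text{regular}$ and $\hat m$ is regular. On the second the roles are exchanged. The decomposition of \cite{CE} is therefore a property of all such systems.

\pt[The Miura Transformation]
More generally, let there be $N$ principal branches. Let $c_i$ be the vector of residues of the fields of weight one on the $i$-th branch. Suppose that every linear relation $\sum n_ic_i=0$ is a multiple of a single relation with all $n_i\ge0$. This includes the case of independent vectors. Since all $C_i>0$, the vectors $(c_i,C_i)$ are then linearly independent, and linear forms dual to them give the following result.

\result{2}{Let the system (\ref{sys}) have simple dispersion, and let its residue vectors satisfy the condition just stated. Then each principal branch is isolated by a differential polynomial $v_i$. One may take for $v_i$ a constant linear combination of $\zeta$ and of the second $x$-derivatives of the fields of weight one, such that $v_i=2\delta_{ij}/\xi^3+\text{regular}$ on the $j$-th branch. For two branches with opposite residues one may take $m_{xx}$ and $\hat m_{xx}$ from (\ref{super}).}

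Each $v_i$ satisfies a non-trivial polynomial differential equation of its own. Indeed, the number of its derivatives of weight at most $M$ grows like $M^{d+1}$. By (\ref{sys}) they are polynomials in $O(M^d)$ transverse derivatives of $u$, so they are algebraically dependent for large $M$.

\section{Uniqueness of the Modified GLDW Equation}

We now return to (\ref{gldw}) and look for all the polynomial substitutions, of any order, that remove a branch. With $m=(\eta+u)/2$ the system reads
\be\label{um}
u_t=(u_x-u^2-2m_x)_x,\qquad m_{ty}=-(m_{xy}+2um_y)_x .
\ee
The symmetry $(t,u)\to(-t,-u)$ of (\ref{gldw}) exchanges the two branches, and it exchanges $m$ with $\hat m$. It is therefore enough to treat the branch on which $u=-1/\xi+\text{regular}$ and $m$ is regular, where $\xi=x-s(y,t)$ and $s_y\ne0$.

\pt[Regular Polynomials]
Write $u=-r_x/r$ and $m_y=-qr$. The products
\be\label{bil}
(\p_x^aq)(\p_x^br)=-\big[(\p_x+u)^am_y\big]\,\big[(\p_x-u)^b1\big]
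\ee
are differential polynomials in $u$ and $m$. On our branch $r$ has a simple zero. The second equation (\ref{um}) shows that $um_y$ is regular, so $m_y=O(\xi)$ and $q$ is regular. Hence the products (\ref{bil}), the field $m$ and all their derivatives are regular.

\pt[The Converse]
Let $f$ be any differential polynomial that is regular on the branch. By (\ref{um}) and induction on the number of $t$-derivatives, $f$ is a polynomial in $\p_x^a\p_y^cu$, $\p_x^a\p_y^cm_y$ and $\p_x^a\p_t^bm$. Thus $f=P/r^k$, where $P$ is a polynomial in
\be\label{jets}
\p_x^a\p_y^cq,\qquad \p_x^a\p_y^cr,\qquad \p_x^a\p_t^bm ,
\ee
and $r$ does not divide $P$ if $k>0$.

The quantities (\ref{jets}) take arbitrary values at the origin on formal power series solutions of (\ref{fokas}). To see this, prescribe $q,r$ at $t=0$ and $m$ at $y=0$, and solve by induction on the total degree in $y$ and $t$. If $k>0$, we can choose values with $r=0$ and $r_xr_yP\ne0$. This gives a solution on our branch on which $f$ has a pole. Therefore $k=0$.

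Finally, $f=P$ is invariant under $r\to g(y)r$, $q\to q/g(y)$, for any invertible series $g$. Linshaw and Song \cite{LS} proved the first fundamental theorem for arc spaces of $GL_h$. For $h=1$ it states that the polynomials in the $y$-derivatives of finitely many variables $q_a,r_b$ that are invariant under this action are generated by the $\p_y^c(q_ar_b)$. Taking $q_a=\p_x^aq$ and $r_b=\p_x^br$, we obtain:

\result{3}{A differential polynomial in the fields of the GLDW equation is regular on the branch $u\sim-1/\xi$ if and only if it equals, on solutions, a polynomial in
$$\p_x^a\p_t^bm\qquad\text{and}\qquad\p_y^c\big[(\p_x^aq)(\p_x^br)\big],\qquad a,b,c\ge0 .$$
Hence every polynomial substitution that removes a branch consists of the passage to the MGLDW equation (\ref{fokas}), through $m$ or through $\hat m$, followed by a polynomial substitution in the fields of that equation.}

\section{Scalar Evolution Equations}

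For one field in $1+1$ dimensions the condition on the residues can be dropped. In this section $u^{(j)}=\p_x^ju$, and this derivative has weight $j+1$. Consider
\be\label{scal}
u_t=K=u^{(n)}+(\text{polynomial in }u,\dots,u^{(n-1)}),\qquad n\ge2,
\ee
with all monomials of weight at most $n+1$. This is a system (\ref{sys}) with $\lambda_\alpha^n=p$, so its dispersion is simple. Its branches have the form $u=c/\xi+\sum_{j\ge1}u_j\xi^{j-1}$. They are labelled by their residues $c$, which are roots of a non-zero polynomial.

Let $K_0$ be the part of $K$ of weight $n+1$, and let $a$ be the coefficient of $uu^{(n-1)}$. Setting $\varepsilon=0$ turns a principal branch of $K$ into one of $K_0$ with the same residue and resonances. We assume that there are $N\ge2$ principal branches.

\subsection{The structure of a branch}

\pt[Gaps]
The recursion is
\be\label{rec}
R(j)u_j=\p_tu_{j-n}-(j-n)s'u_{j-n+1}+(\text{polynomial in }u_1,\dots,u_{j-1}),
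\ee
with $u_0=c$ and $u_j=0$ for $j<0$. The Fr\'echet derivative $K_0'$ at $u=c/\xi$ maps $\xi^{j-1}$ to $R(j)\xi^{j-1-n}$, and the roots of $R$ are the resonances.

Call $s',s'',\dots$ and $h_l,h_l',\dots$ ($l\ge2$) the generators. We claim that there is at most one generator of each level $j$. We also claim that $u_j$ is a non-zero multiple of it, when it exists, plus a polynomial in generators of lower level. By induction, the right side of (\ref{rec}) contains a generator of level $j$ exactly when $j=n-1$ or there is a generator of level $j-n$. It then contains it linearly, with a non-zero constant coefficient, so $j$ cannot be a resonance. In every other case $u_j$ is either a new arbitrary function or a polynomial in earlier generators. This proves both claims.

The $n$ resonances are therefore distinct modulo $n$. Only a finite set $G$ of positive levels, the {\bf gaps}, carries no generator. The $u_j$ with $j\notin G$ are independent variables of the ring $\cB$ of coefficients, and each $u_g$ with $g\in G$ is a polynomial in the earlier ones.

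The gaps are the positive integers that lie below the resonance of their class modulo $n$. Hence $\sum\kappa_l+n=\frac12n(n+1)+n|G|$. The second coefficient of $R$ gives $\sum\kappa_l=\frac12n(n+1)-ac$. Thus
\be\label{index}
|G|=1-ac/n .
\ee

\pt[Series without Constraints]
Fix $c\ne0$ and write $u=c\varphi_x/\varphi$. The differential polynomials in $u$ are the polynomials in $\pi_j=\varphi^{(j)}/\varphi$, $j\geq1$. If $\varphi$ is a general series with a simple zero, a polynomial of degree $k$ in the $\pi_j$ has a pole of order exactly $k$.

Let $S$ be homogeneous of weight $J+1\ge2$. Suppose that $S=O(\xi^{-2})$ and $\Res S=0$ for {\it all} $u=c/\xi+\text{regular}$. Varying the regular part in $\Res S=0$ shows that $\delta S/\delta u$ is regular. It is therefore constant, and hence zero by its weight. So $S$ is the $x$-derivative of a polynomial with at most a simple pole, that is,
\be\label{free}
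S=\text{const}\cdot\p_x\pi_J .
\ee

\pt[Branches with $G=\{1\}$]
Here $u_1=b$ is a constant, and
\be\label{ric}
v=u_x+(u-b)^2/c
\ee
is regular. Its Taylor coefficients $(j+1)u_j+\cdots$, $j\ge2$, are independent. Any differential polynomial is a polynomial in $u$ with coefficients depending on $v,v_x,\dots$, and it is regular only if $u$ is absent. Since $v_t$ is regular, $v$ obeys a polynomial evolution equation $v_t=\hat K(v,v_x,\dots)$.

Let another principal branch have residue $\theta c$. For $K_0$ we have $b=0$ and an identity $(\p_x+2u/c)K_0=\hat K_0(v,v_x,\dots)$. Linearize it at the stationary solution $u=\theta c/\xi$ in the direction $\xi^{-2\theta}$. Then $\delta v=0$, and we get $nR(1-2\theta)=0$ for the second branch. Its resonances are $-1$ or positive integers, and $\theta\ne0,1$. Hence
\be\label{neg}
\theta<0 .
\ee

\subsection{The case $a=0$}

By (\ref{index}), each branch has a single gap $g$. Its resonances are $-1$, $g+n$, and the numbers $1,\dots,n$ other than $g$ and $n-1$. Write $\p K_0/\p u^{(n-2)}=\alpha u_x+\beta u^2$. The sum of the squares of the roots of $R$ gives
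\be\label{quad}
\alpha c-\beta c^2=n(g+1).
\ee

\pt[The Case $\beta\ne0$]
For $K_0$, the polynomials (\ref{st}) of a root $\lambda$ are $\sigma=0$ and $\tau=-(\alpha u_x+\beta u^2)/(n\lambda)$. By (\ref{res}), $\beta cu_1=0$, so $g=1$ on every branch. Then (\ref{quad}) has at most two roots, and $N=2$. The polynomial (\ref{ric}) of either branch has a double pole on the other one, and so isolates it.

\pt[The Case $\beta=0$]
We shall show that this case cannot occur. We take $K=K_0$ and rescale $u$ so that $\alpha=n$ and $c=g+1$. All ratios of residues are then positive. By (\ref{neg}) every gap satisfies $g\ge2$, and different branches have different gaps.

Fix a branch, and let $\Delta=u_g-(\text{polynomial in }u_1,\dots,u_{g-1})$ be its constraint, which is homogeneous of level $g$. A variation is an operator $\delta=\delta_\cB-(\delta s)\p_\xi$, where $\delta_\cB$ is a derivation of $\cB$ and $\delta s\in\cB$. The set $T$ of all series $y=\delta u$ is given by
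\be\label{T}
y=O(\xi^{-2}),\qquad \Res y=0,\qquad \Res\Gamma y=0 .
\ee
Here $\Gamma=\sum_{j=1}^g(\p\Delta/\p u_j)\xi^{-j}+\Gamma_*\xi$, with $\Gamma_*\in\cB$ chosen so that $\Res\Gamma u_x=0$. The operator $\p_t$ is itself a variation, and $(\p_t-K')\delta u=[\p_t,\delta]u$. So $\p_t-K'$ preserves $T$.

\pt[Wave Series]
We pass from Laurent solutions to formal wave solutions with the same poles, an idea used for linear problems in \cite{DG}, \cite{Kri}. Let $\cM$ be the set of expressions $y=e^{k\xi}f$ that satisfy (\ref{T}), where $f$ is a Laurent series in $1/k$ with coefficients in $\xi^{-2}\cB[[\xi]]$. Writing $f=\sum f_i\xi^i$, the conditions become
\be\label{cond}
f_{-2}=-\frac{f_{-1}}k,\qquad
\Big(\frac1{g!}-\frac1{(g+1)!}+O(k^{-1})\Big)f_{-1}=\sum_{i=0}^{g-1}O(k^{-1})f_i .
\ee
So {\it the leading coefficient in $k$ of an element of $\cM$ is regular, and every regular series occurs as such a coefficient}.

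Define $\cL(e^{k\xi}f)=e^{k\xi}(f_t+k^nf)-K'(e^{k\xi}f)$. This operator differs from $\p_t-K'$ by the scalar $k^n+s'k$, so it preserves $\cM$. It turns a leading term $\omega k^{-i}$ of $f$ into $-n\omega_xk^{n-1-i}$, plus lower powers of $k$.

Put $D=\p_x\circ(\p_x-u)$ and $\Theta=k^{-2}De^{k\xi}$. Then
$$\cL\Theta=k^{-2}Pe^{k\xi},\qquad P=D\,\p_x^n-K'D-\p_x\circ K .$$
Since $\alpha=n$, the terms of orders $n+2$, $n+1$ and $n$ in $P$ cancel. But $P\ne0$, because the linear part of its coefficient of $\p_x$ is $nu^{(n)}$. Hence $P=S\,\p_x^{n+1-J}+\cdots$, where $J\ge2$ and $S$ is a non-zero polynomial of weight $J+1$. Neither $S$ nor $J$ depends on the branch.

Suppose that $\Psi\in\cM$ and $\Psi-\Theta=e^{k\xi}(\omega k^{-i}+\cdots)$ with $i<J$. Since $\cL\Psi\in\cM$, the series $\omega_x$ is regular, and so is $\omega$. We can then remove this term by subtracting an element of $\cM$. Starting from $\Psi=0$, we arrive at an element $\Psi\in\cM$ with
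\be\label{appr}
\Psi-\Theta=e^{k\xi}(\omega k^{-J}+\cdots),\qquad S-n\omega_x\ \text{regular}.
\ee
Both $\Psi$ and $\Theta$ satisfy the first two conditions (\ref{T}). By the first relation (\ref{cond}), $\omega$ has at most a simple pole. Therefore, on every principal branch,
\be\label{S}
S=O(\xi^{-2}),\qquad \Res S=0 .
\ee

\pt[The Bound $J\le g$]
Suppose that $J>g$. Then (\ref{appr}) and the first relation (\ref{cond}) give $\Res\Gamma\Theta=O(k^{g-J})=O(k^{-1})$. Integration by parts gives
$$\Res\Gamma\Theta=k^{-2}\Res\big[e^{k\xi}(\p_x+u)\Gamma_x\big],$$
so that $(\p_x+u)\Gamma_x=O(\xi^{-2})$. The series $\cE=\xi^{-g-1}\exp(-\sum_{j\geq1} u_j\xi^j/j)$ solves $(\p_x+u)\cE=0$, and hence $\Gamma_x=-g\cE+O(\xi^{-1})$. The coefficients of $\xi^{-j-1}$ in this relation give
$$\p\Delta/\p u_j=-g\,\p(\Res\cE)/\p u_j,\qquad 1\le j\le g .$$
These identities involve only the free variables $u_1,\dots,u_{g-1}$. So $\Delta=-g\Res\cE$.

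A variation $\delta u=z_x$ changes $\Res\cE$ by $-\Res\cE z$. This vanishes for $z=(\p_x-u)\chi$, since then $\cE z=(\cE\chi)_x$. Thus $D$ maps regular series into $T$. It follows that $\Theta\in\cM$, and so $S$ is regular.

Now take a non-zero homogeneous regular polynomial $f$ of least positive weight $M$. Clearly $M\ge2$. The variations of $f$ are regular, so the operator $f'D$ preserves regular series and its coefficients are regular. Its coefficient of $\p_x^{M+1-j}$ has weight $j$, and must vanish for $0<j<M$. As $f'D$ has order at least two, we can normalize $f$ so that
$$f'D=\p_x^{M+1}+(\text{an operator of order at most one}).$$
Let $\psi(k,l)$ be the second variation of the quadratic part of $f$ along $e^{kx}$ and $e^{lx}$, taken at $x=0$. The terms linear in $u$ in the last identity give
$$k^2\psi(k,l)=(k+l)^M-l^M-Mkl^{M-1}.$$
Since $\psi$ is symmetric, $\binom M2=1$ and $M=2$. But $u_x+\text{const}\cdot u^2$ is regular only if $u_1=0$, which contradicts $g\ge2$. Hence $J\le g$.

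\pt[The Contradiction]
Take two branches with gaps $g_1<g_2$. The polar part of $S$ involves only $u_1,\dots,u_J$. These are free on the second branch, because $J\le g_1<g_2$. So (\ref{S}) holds for all $u=c_2/\xi+\text{regular}$, and $S$ has the form (\ref{free}) with $c=c_2$. On the first branch $\varphi\sim\xi^{c_1/c_2}$ with $0<c_1/c_2<1$. There $S$ has a pole of order $J+1\ge3$, against (\ref{S}). This excludes $\beta=0$.

\subsection{The case $a\ne0$}

By (\ref{index}), no branch has exactly one gap. Suppose that a branch with residue $c$ has none, so that $ac=n$. Then (\ref{free}) applies to $K_0=u_t$ and gives $K_0=c\,\p_x\pi_n$. Any other residue is $\theta c$ with an integer $\theta\ge2$, and (\ref{index}) would give $|G|=1-\theta<0$. So every principal branch has at least two gaps.

Put $Z(z)=\prod_{j\ge1}(1-z^j)^{-1}$. The dimension of the space of polynomials of weight at most $M$ is the coefficient of $z^M$ in $Z(z)/(1-z)$. On a branch, the coefficient of $\xi^{-i}$ of such a polynomial has level at most $M-i$. The number of linear conditions for it to be $O(\xi)$ is thus at most the coefficient of $z^M$ in
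$$\frac{Z(z)}{(1-z)^2}\prod_{g\in G}(1-z^g).$$
Since $|G|\ge2$, the ratio of the second series to the first tends to zero as $z\to1^-$. For some $M$ the unknowns therefore outnumber the conditions of all $N$ branches together. So there is a polynomial $f\ne0$ that is $O(\xi)$ on all of them.

No non-zero polynomial vanishes identically on a branch. If one did, varying the $u_j$ with large $j$ would show that all its partial derivatives vanish too, and induction on the degree would give a contradiction. Thus $f$ has a finite order of vanishing on each branch.

Choose a branch $i$ on which this order is least. The factor $u_x+u^2/c_j$ has at most a simple pole on the $j$-th branch and a double pole on the others. Hence
$$\tilde f=f^{2N}\prod_{j\ne i}(u_x+u^2/c_j)$$
vanishes to some order $L>0$ on the $i$-th branch, and to a higher order on every other one. Then $u^{L+1}\tilde f$ isolates the $i$-th branch. Collecting the cases, we have proved:

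\result{4}{Every equation (\ref{scal}) with two or more principal branches has a differential polynomial that isolates one of them. If the term $uu^{(n-1)}$ is absent, there are exactly two principal branches. Each of them is then isolated by a Miura transformation (\ref{ric}), which leads to a polynomial evolution equation.}

\section{Particular Cases}

The transformations below are known. We include them to show that the single formula (\ref{zeta}) yields them without a Lax pair. In all three cases $\tr(WA_1)=0$.

\subsection{The Kaup system versus the non-local Boussinesq equation}

The GLDW equation is not itself of the form (\ref{sys}). Its reduction $x=y$, the Kaup system, is of that form:
\be
0=u_t+\eta_{xx}+2uu_x,\qquad 0=\eta_t+u_{xx}+2u\eta_x .
\ee
The eigenvalues of $A$ satisfy $(p+2u\mu+2u_x)(p+2u\mu)=\mu^2(\mu^2+2\eta_x)$. The four roots $\lambda^2=\pm p$ give
$$\sigma=\pm u,\qquad \tau=\frac{u^2\pm u_x-\eta_x}{2\lambda},\qquad \cD=\pm\frac{\p_t}{2\lambda}.$$
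For $p=1$ and eigenvectors with $\delta u=1$, the rows of $V$ are orthogonal and all $\ell_\alpha=3/2$. Thus
$$\zeta=8\eta_{xx}=-8(u_t+2uu_x),\qquad C_\pm=8,$$
and (\ref{super}) becomes exactly the transformation (\ref{miura}).

\subsection{The modified KP equation versus the KP equation}

In $2+1$ dimensions, consider
\be
4u_t=u_{xxx}-6u^2u_x+3z_y+6u_xz,\qquad z_x=u_y,
\ee
with weights $1,2,2,3$ for $u,z,\p_y,\p_t$. The residues of $u$ are $\pm1$. The characteristic polynomial of $A$ begins with $\mu^4+6(z-u^2)\mu^2$, and $\sigma_\alpha=0$. Hence $2\sum\lambda_\alpha\tau_\alpha=12(u^2-z)$, so that $\zeta=12(z-u^2)_x$ and $C_\pm=12$. Formula (\ref{super}) gives
\be
2m_x=z-u^2+u_x,\qquad 2\hat m_x=z-u^2-u_x,
\ee
which are the two Miura maps to the KP equation \cite{Kon}.

\subsection{Three branches: the modified Boussinesq system}

The system
\be
f_t=f_{xx}+(g^2)_x,\qquad g_t=-g_{xx}-(f^2)_x
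\ee
has three principal branches, with residues $(\omega^k,\omega^{-k})$ where $\omega=e^{2\pi i/3}$. The only relation between these vectors is that their sum is zero, so Theorem 2 applies. The characteristic polynomial begins with $\mu^4-4fg\mu^2$, and $\sigma_\alpha=0$. Thus $\zeta=-8(fg)_x$, and the $k$-th branch is isolated by the $x$-derivative of $\omega^{-k}f_x+\omega^kg_x-fg$. These are the Miura maps of the third-order factorization in \cite{FG}.

\section{Conclusions}

\pt For every system (\ref{sys}) with simple dispersion, the Painlev\'e test forces the existence of a field with a simple pole of positive residue on all the principal branches. Its second derivative is the explicit polynomial (\ref{zeta}).

\pt The linear superposition and the Miura transformation found in \cite{CE} for one equation extend to all such systems with two branches of opposite residues. The Miura transformations also exist for any number of branches under the sign condition of Theorem 2.

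\pt For the GLDW equation, Section 3 gives all the differential polynomials that are regular on one branch. Every one of them comes from the MGLDW equation.

\pt For the scalar equations (\ref{scal}), of any order, a branch can always be isolated. We do not know whether an equation with $a\ne0$ and two principal branches exists, but Theorem 4 holds in either event.

\pt We have not proved the conjecture for arbitrary equations. Theorems 1 and 2 do not cover multiple or zero dispersion roots, transverse derivatives of weight one, or free leading coefficients. Theorem 2 also needs its sign condition. We make no claim about non-principal branches, or about singular expansions of the transformed equation that do not come from principal branches of the original one.

\end{document}
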